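\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square,numbers]{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Round-Robin Has Constant-Factor Approximate Equilibria\\ for XOS Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Round-Robin mechanism always has a $1/28$-approximate pure Nash equilibrium when the agents have XOS valuations. This settles, for XOS valuations, the existence question left open by Amanatidis et al.\ (EC 2023; Math.\ Oper.\ Res.\ 2025), whose constant-factor guarantees cover submodular and cancelable valuations. The result holds for every fixed recursively balanced picking sequence, the equilibrium allocation is $1/28$-EF1, and no factor above $1/2$ is possible. In our equilibrium the agents spend most of their turns enforcing deadlines on the goods, and these deadlines come from Scarf's lemma. For general subadditive valuations we do not obtain a constant, but we prove a factor of $\Omega(1/\log n)$ for $n$ agents and any number of goods.
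\end{abstract}

\section{Introduction}

Round-Robin divides indivisible goods by letting the agents pick one good at a time in a fixed cyclic order. Used as a mechanism, it collects a ranking from each agent and makes the picks on her behalf. Agents can gain by misreporting, so a line of work studies the fairness of its equilibria~\citep{ABFLLR24,ABLLR25,AABFLR26}. Such guarantees are meaningful only if equilibria, or at least approximate ones, exist.

For additive valuations, \citet{AGW17} showed that they do. In their \emph{bluff profile}, everyone reports the order in which truthful play would allocate the goods. \citet{ABLLR25} proved that this profile remains an equilibrium for cancelable valuations, and that a greedy version of it is a $1/2$-approximate equilibrium for submodular valuations. They also gave a submodular instance in which no factor above $3/4$ is attainable, and left XOS and subadditive valuations as an open direction. We are not aware of any later existence result for these classes; see also the recent account of \citet{GHT26}, who study the different game in which the agents choose their picks one by one. The obstacle is that the known profiles are greedy, and for XOS valuations the greedy profile can be arbitrarily far from equilibrium (Remark~\ref{rem:greedy}).

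Our construction resembles a device that \citet[Section~5]{AABFLR26} use to construct \emph{unfair} equilibria. In their instance, indifferent auxiliary agents remove prescribed goods by prescribed rounds. Counting the turns available before these deadlines shows that the one remaining agent cannot gain by deviating. We show that deadlines can approximately stabilize every XOS instance. This requires doing without indifferent agents, and finding deadlines that work against all agents at once.

\subsection{Our contributions}

We first observe that with XOS valuations no factor greater than $1/2$ can be guaranteed, even for two agents and four goods (Proposition~\ref{prop:example}).

Our main result (Theorem~\ref{thm:xos}) is that a $1/28$-approximate pure Nash equilibrium always exists. After the first round, each agent keeps one turn out of nine for herself and acts as an auxiliary agent in the other eight. We obtain the deadlines from a fractional stable matching in which agents prefer valuable bundles and goods prefer to be picked early. We then round this matching so that every agent keeps half of her value. With a different rounding step, the same construction gives a logarithmic guarantee for all subadditive valuations (Theorem~\ref{thm:subadditive}).

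In both results all agents report the same ranking. Theorem~\ref{thm:common} shows that this restriction costs at most a factor of $3$. Its proof adapts the comparison of two executions from~\citep[Section~4]{AABFLR26}.

\section{Setting}\label{sec:setting}

There is a set $N=\{1,\dots,n\}$ of agents and a set $M$ of $m$ goods. Agent $i$ has a monotone valuation $v_i\colon 2^M\to\mathbb{R}_{\ge0}$ with $v_i(\emptyset)=0$, and we write $v_i(g)$ for $v_i(\{g\})$. A valuation $v$ is \emph{subadditive} if $v(S\cup T)\le v(S)+v(T)$ for all $S,T$. It is \emph{XOS} if it is the maximum of finitely many nonnegative additive functions. Monotone submodular valuations are XOS, and XOS valuations are subadditive.

\begin{definition}[$\alpha$-EF1]
A partition $(A_1,\dots,A_n)$ of $M$ is \emph{$\alpha$-EF1} if, for all agents $i$ and $j$, either $A_j$ is empty or $v_i(A_i)\ge\alpha\, v_i(A_j\setminus\{g\})$ for some $g\in A_j$.
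\end{definition}

\paragraph{Sequential mechanisms.}
A picking sequence assigns each of the turns $1,\dots,m$ to an agent. Every agent submits a strict ranking of $M$ in advance, and at each of her turns she receives her top-ranked available good. Throughout, the sequence is fixed and \emph{recursively balanced}. That is, it splits into rounds of $n$ turns, the last of which may be shorter, and no agent has two turns in one round. In particular, the $s$th turn of any agent lies in round $s$. Round-Robin is the case in which all rounds use the same order.

\begin{definition}[Approximate equilibrium]
Let $\beta\in(0,1]$. A report profile with outcome $(A_1,\dots,A_n)$ is a \emph{$\beta$-approximate pure Nash equilibrium} ($\beta$-PNE) if $v_i(A_i)\ge\beta\,v_i(D)$ for every agent $i$ and every bundle $D$ that she can obtain by changing only her own report.
\end{definition}

\paragraph{Common rankings.}
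If everyone reports the same ranking $\sigma$, then the good in position $t$ of $\sigma$ is allocated at turn $t$. We may therefore specify $\sigma$ by assigning the goods to the turns, and speak of the round in which a good lies in $\sigma$. Call a set $D=\{g_1,\dots,g_q\}$, listed in the order of $\sigma$, \emph{reachable} for agent $i$ if she has turns $t_1<\dots<t_q$ as her first $q$ turns and each $g_s$ has position at least $t_s$. The following observation also underlies the analyses of the bluff profile~\citep{AGW17,ABLLR25}.

\begin{lemma}\label{lem:reachable}
If all agents other than $i$ report $\sigma$, then every bundle that agent $i$ can obtain is reachable for her.
\end{lemma}
\begin{proof}
Let $\{g_1,\dots,g_q\}$ be her bundle, listed in the order of $\sigma$, and fix $s\le q$. Let $g$ be the last of $g_1,\dots,g_s$ that she receives. This happens at a turn $t_r$ with $r\ge s$. The other agents have by then taken $t_r-r$ goods. All of them precede $g$ in $\sigma$, since $g$ was available, and none of them is among $g_1,\dots,g_s$. Hence the position of $g_s$ is at least $t_r-r+s\ge t_s$.
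\end{proof}

\section{No factor above \texorpdfstring{$1/2$}{1/2} can be guaranteed}\label{sec:example}

\begin{proposition}\label{prop:example}
There is an instance with two XOS agents and four goods in which Round-Robin has no $\beta$-PNE for any $\beta>1/2$.
\end{proposition}
\begin{proof}
Split $M$ into two pairs $X$ and $Y$, and let
\[
v_1(S)=\max\{|S\cap X|,\,|S\cap Y|\},\qquad
v_2(S)=\max_{x\in X,\,y\in Y}|S\cap\{x,y\}|.
\]
The picking sequence is $(1,2\mid 1,2)$. Fix any profile.

Suppose first that agent~1 receives neither $X$ nor $Y$, so that her value is $1$. Without loss of generality, the top-ranked good of agent~2 lies in $Y$. If agent~1 ranks $X$ first, then agent~2 takes that good in round~1, and agent~1 obtains $X$, of value $2$.

Otherwise agent~1 receives one of the pairs, say $X$, and agent~2 has value $1$. Agent~2 can instead take the good of $X$ that remains after the first turn. She then ends up with one good from each pair, of value $2$.
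\end{proof}

If values $2$ and $1$ are replaced by $1$ and $0$, the same proof shows that for arbitrary monotone valuations no $\beta>0$ can be guaranteed.

\begin{remark}\label{rem:greedy}
The profile of~\citep{ABLLR25} ranks the goods in the order in which they are picked when every agent maximizes her marginal value. This fails for XOS valuations. Take two agents and goods $\{a\}\cup X\cup Z$, with $|X|=k$ and $|Z|=k-1$. Let
\[
v_1(S)=\max\{2|S\cap\{a\}|+|S\cap Z|/k,\ |S\cap X|\},\qquad v_2(S)=|S\cap X|.
\]
The greedy order is $a,x_1,z_1,x_2,\dots,z_{k-1},x_k$, and it gives agent~1 a value below $3$. By reporting $x_1,\dots,x_k$ first, she obtains value $k$.
\end{remark}

\section{Approximate equilibria for XOS valuations}\label{sec:xos}

\begin{theorem}\label{thm:xos}
For XOS valuations and any fixed recursively balanced picking sequence, there is a ranking $\sigma$ such that the profile in which everyone reports $\sigma$ is a $1/28$-PNE and its outcome is $1/28$-EF1.
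\end{theorem}

The proof has three steps. Proposition~\ref{prop:deadlines} finds deadlines together with a fractional solution that respects them. Proposition~\ref{prop:schedule} turns any good rounding of this solution into an approximate equilibrium. Proposition~\ref{prop:rounding} provides the rounding, and it is the only step that needs more than subadditivity.

We begin by fixing the first round. At her first turn, agent $i$ is assigned a good $f_i$ that she values most among those not assigned to earlier turns. Let $h_i=v_i(f_i)$. If $m\le n$, this already defines $\sigma$, the outcome is EF1, and the profile is an exact equilibrium by Lemma~\ref{lem:reachable}. So assume that $m>n$, and let $M'=M\setminus\{f_1,\dots,f_n\}$.

The remaining rounds are grouped into \emph{phases}: phase $r$ consists of rounds $9r-7,\dots,9r+1$. Let $L=\lfloor (m-n)/(9n)\rfloor$ be the number of complete phases. A \emph{plan} is a pair $(T,\tau)$, where $T\subseteq M'$ and $\tau\colon T\to\{1,\dots,L\}$ is injective. It describes an agent who takes each $g\in T$ in phase $\tau(g)$. The empty plan is allowed.

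\begin{proposition}\label{prop:deadlines}
There are probability distributions $\mu_1,\dots,\mu_n$ over plans and deadlines $d\colon M'\to\{1,\dots,L\}\cup\{\infty\}$ with the following properties, where $V_i$ is the minimum of $v_i(T)$ over the plans $(T,\tau)$ in the support of $\mu_i$.
\begin{enumerate}
\item[(a)] For every $g\in M'$, we have $\sum_{i\in N}\Pr_{\mu_i}[g\in T]\le 1/8$.
\item[(b)] Every plan $(T,\tau)$ in the support of some $\mu_i$ satisfies $\tau(g)\le d(g)$ for all $g\in T$.
\item[(c)] For every $r\le L$, at most $8nr$ goods have deadline at most $r$.
\item[(d)] If a plan $(T,\tau)$ satisfies $\tau(g)<d(g)$ for all $g\in T$, then $v_i(T)\le V_i$ for every $i\in N$.
\end{enumerate}
\end{proposition}

Property (c) says that the deadlines can be enforced with eight rounds per phase, and (d) says that no agent gains by beating them. The difficulty is that the deadlines should follow the demand for the goods, while the demand depends on the deadlines. We resolve this with the lemma of \citet{Scarf67}, in the form used by \citet{NV18}. Its application to fractional stable matchings in hypergraphs is due to \citet{AF03}.

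\begin{lemma}[Scarf]\label{lem:scarf}
Let $Q$ be a nonnegative matrix without zero columns, and let $b$ be a positive vector indexed by its rows. Suppose that each row $\rho$ has a strict preference order over the columns $c$ with $Q_{\rho c}>0$. Then there is $x\ge0$ with $Qx\le b$ such that every column $c$ is \emph{dominated} at some row $\rho$. This means that $Q_{\rho c}>0$, that $(Qx)_\rho=b_\rho$, and that $\rho$ prefers to $c$ every other column $c'$ with $Q_{\rho c'}>0$ and $x_{c'}>0$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:deadlines}]
Create a row with $b_i=1$ for each agent $i$, and a row with $b_g=1/8$ for each $g\in M'$. For each agent $i$ and each plan $(T,\tau)$, create a column $(i,T,\tau)$. It has entry $1$ in row $i$ and in the rows of the goods of $T$, and entry $0$ elsewhere. Row $i$ prefers columns with larger $v_i(T)$, and row $g$ prefers columns with smaller $\tau(g)$. Ties are broken arbitrarily. Let $x$ be given by Lemma~\ref{lem:scarf}.

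The column of the empty plan of agent $i$ can be dominated only at row $i$, so this row is tight. Hence the entries of $x$ on the columns of agent $i$ form a distribution $\mu_i$, and (a) is the constraint of row $g$. If row $g$ is tight, let $d(g)$ be the largest value of $\tau(g)$ over the columns in the support of $x$ that contain $g$. Otherwise, let $d(g)=\infty$. This gives (b).

For (c), consider the sum
\[
\sum_{g\in M'}\sum_{i\in N}\Pr_{\mu_i}[\,g\in T\text{ and }\tau(g)\le r\,].
\]
Each good with deadline at most $r$ contributes exactly $1/8$ to it. Since each $\tau$ is injective, the sum is at most $nr$.

For (d), suppose that the column $(i,T,\tau)$ is dominated at the row of a good $g\in T$. Then this row is tight, and every column in the support that contains $g$ takes it in phase at most $\tau(g)$. Thus $d(g)\le\tau(g)$, contrary to the assumption. So the column is dominated at row $i$, and every plan in the support of $\mu_i$ is worth at least $v_i(T)$ to agent $i$.
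\end{proof}

From now on, $\mu_i$, $V_i$ and $d$ are as in Proposition~\ref{prop:deadlines}. The next step is the deadline argument, applied to all agents simultaneously.

\begin{proposition}\label{prop:schedule}
Let the valuations be subadditive. Suppose that there are plans $(T_i,\tau_i)$ in the supports of the $\mu_i$, pairwise disjoint sets $B_i\subseteq T_i$, and a number $\gamma\ge0$ such that
\[
V_i\le\gamma\cdot\max\{v_i(B_i),\,h_i\}\qquad\text{for all } i\in N.
\]
Then, for $\beta=1/(10+9\gamma)$, there is a common ranking that is a $\beta$-PNE and whose outcome is $\beta$-EF1.
\end{proposition}
\begin{proof}
We assign the goods of $M'$ to the turns after round~1. Each $g\in B_i$ is assigned to the turn of agent $i$ in the first round of phase $\tau_i(g)$. There are no conflicts, because $\tau_i$ is injective and the sets $B_i$ are disjoint. Call the turns that are still unassigned \emph{free}. The remaining goods fill the free turns in nondecreasing order of deadline. Let $\sigma$ be the resulting ranking, and let $(A_1,\dots,A_n)$ be the outcome when everyone reports it. Since $A_i\supseteq B_i\cup\{f_i\}$, we have
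\begin{equation}\label{eq:own}
h_i\le v_i(A_i)\qquad\text{and}\qquad V_i\le\gamma\,v_i(A_i).
\end{equation}

We first check that all deadlines are met, meaning that a good with $d(g)=r\le L$ lies in one of the first $r$ phases. For the goods of the sets $B_i$, this is property (b). The first $r$ phases contain $9nr$ turns, and at least $8nr$ of them are free. By (c), these suffice for all remaining goods with deadline at most $r$.

Next, let $D=\{g_1,\dots,g_q\}$ be reachable for agent $i$, listed in the order of $\sigma$. None of its goods precedes her first turn. By the choice of $f_i$, each of them is worth at most $h_i$ to her. We use this bound for the first ten goods, and split the rest into the nine sets
\[
D_a=\{\,g_{9r+1+a}\ :\ r\ge1,\ 9r+1+a\le q\,\},\qquad a=1,\dots,9.
\]
By reachability, $g_{9r+1+a}$ lies in round $9r+2$ or later, and hence after phase $r$. It follows that $r\le L$. As all deadlines are met, it also follows that $d(g_{9r+1+a})>r$. Setting $\tau(g_{9r+1+a})=r$ therefore makes $D_a$ a plan to which (d) applies, and so $v_i(D_a)\le V_i$. Subadditivity and \eqref{eq:own} now give
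\begin{equation}\label{eq:reach}
v_i(D)\le 10h_i+9V_i\le(10+9\gamma)\,v_i(A_i).
\end{equation}
By Lemma~\ref{lem:reachable}, the profile is a $\beta$-PNE.

Finally, remove the earliest good from a bundle $A_j$. The $s$th remaining good lies in round $s+1$, after the $s$th turn of agent $i$. The remaining set is thus reachable for her, and \eqref{eq:reach} shows that the outcome is $\beta$-EF1.
\end{proof}

It remains to round the distributions. A guarantee in expectation is not enough, since a single unlucky agent destroys the equilibrium. Rounding problems of this type arise in max-min allocation~\citep{Haxell95,HS19,BGR21,CFHLZ26}, and we give a complete proof of the statement that we need. Each contested good goes to the agent who relies on it most, a normalized version of the rule of \citet{DNS10}. Under this rule, a plan can neither suffer nor cause much loss on average. The induction is modeled on the proof of the local lemma~\citep{EL75}, with weights in $[0,1]$ in place of events.

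\begin{proposition}\label{prop:rounding}
If the valuations are XOS, there are plans $(T_i,\tau_i)$ in the supports of the $\mu_i$ and pairwise disjoint sets $B_i\subseteq T_i$ such that $v_i(B_i)\ge v_i(T_i)/2$ for every $i\in N$.
\end{proposition}
\begin{proof}
For each agent $i$ and each set $T$, fix an additive function $w\ge0$ supported on $T$ as follows. If $v_i(T)=0$, let $w=0$. Otherwise, take an additive function in the XOS representation of $v_i$ that attains $v_i(T)$, restrict it to $T$, and divide it by $v_i(T)$. In the latter case, $w(T)=1$ and $v_i(S)\ge w(S)\,v_i(T)$ for all $S\subseteq T$.

Draw $(T_i,\tau_i)\sim\mu_i$ independently for all agents, and let $w_i$ be the function fixed for $i$ and $T_i$. For $j\ne i$ and $g\in T_i\cap T_j$, say that $j$ \emph{beats} $i$ at $g$ if $w_j(g)>w_i(g)$, or if $w_j(g)=w_i(g)$ and $j<i$. Let $\ell_{ij}$ be the total $w_i$-weight of the goods at which $j$ beats $i$. Then
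\[
\ell_{ij}+\ell_{ji}=\sum_{g\in T_i\cap T_j}\min\{w_i(g),w_j(g)\}\le w_i(T_j).
\]
Conditioning on the plan of agent $i$ and using property (a), we obtain
\begin{equation}\label{eq:loss}
\sum_{j\ne i}\mathbb{E}[\ell_{ij}+\ell_{ji}]\le\frac18\qquad\text{for every } i\in N.
\end{equation}

For $I\subseteq N$ and $j\in I$, define
\[
\phi_j(I)=\max\Big\{0,\ 1-2\sum_{j'\in I\setminus\{j\}}\ell_{jj'}\Big\},\qquad
W(I)=\prod_{j\in I}\phi_j(I),\qquad Z(I)=\mathbb{E}[W(I)].
\]
We have $Z(\emptyset)=1$. Each $\phi_j(I)$ lies in $[0,1]$ and can only decrease as $I$ grows. Consequently, for every $j\in I$,
\begin{equation}\label{eq:monotone}
W(I)\le\prod_{j'\in I\setminus\{j\}}\phi_{j'}(I)\le W(I\setminus\{j\}).
\end{equation}
We prove by induction on $|I|$ that
\begin{equation}\label{eq:half}
Z(I\cup\{i\})\ge Z(I)/2\qquad\text{for all } i\notin I.
\end{equation}

\noindent\emph{The loss that agent $i$ causes:}
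Let $P=\prod_{j\in I}\phi_j(I\cup\{i\})$. Adding $i$ to $I$ lowers the factor $\phi_j$ by at most $2\ell_{ji}$. Changing the factors one at a time and using \eqref{eq:monotone}, we get
\[
P\ge W(I)-2\sum_{j\in I}\ell_{ji}\,W(I\setminus\{j\}).
\]

\noindent\emph{The loss that agent $i$ suffers:}
We have $P\le W(I)\le W(I\setminus\{j\})$ for all $j\in I$. Therefore
\[
W(I\cup\{i\})=\phi_i(I\cup\{i\})\,P\ge P-2\sum_{j\in I}\ell_{ij}\,W(I\setminus\{j\}).
\]

We now combine the two bounds and take expectations. The variable $\ell_{ij}+\ell_{ji}$ depends only on the plans of $i$ and $j$, whereas $W(I\setminus\{j\})$ depends on neither. Hence
\begin{align*}
Z(I\cup\{i\})
&\ge Z(I)-2\sum_{j\in I}\mathbb{E}[\ell_{ij}+\ell_{ji}]\;Z(I\setminus\{j\})\\
&\ge Z(I)-2\cdot\frac18\cdot 2Z(I)=\frac{Z(I)}2.
\end{align*}
The second inequality uses \eqref{eq:loss} and the induction hypothesis $Z(I\setminus\{j\})\le 2Z(I)$. When $I=\emptyset$ the sum is empty, so this also covers the base case. This proves \eqref{eq:half}.

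It follows that $Z(N)>0$. So there is a choice of plans with $\sum_{j\ne i}\ell_{ij}<1/2$ for every $i$. Let $B_i$ consist of the goods of $T_i$ at which nobody beats $i$. These sets are pairwise disjoint. If $v_i(T_i)>0$, then $w_i(B_i)>1/2$, and thus $v_i(B_i)\ge v_i(T_i)/2$. If $v_i(T_i)=0$, this inequality is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:xos}]
The sets of Proposition~\ref{prop:rounding} satisfy $V_i\le v_i(T_i)\le 2v_i(B_i)$. Proposition~\ref{prop:schedule} therefore applies with $\gamma=2$, which gives $\beta=1/28$.
\end{proof}

\section{A logarithmic guarantee for subadditive valuations}\label{sec:subadditive}

\begin{theorem}\label{thm:subadditive}
Let $n\ge2$ and $k=\lceil m/n\rceil\ge3$. For subadditive valuations and any fixed recursively balanced picking sequence, there is a common ranking that is a $\beta$-PNE with a $\beta$-EF1 outcome, where
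\[
\frac1\beta=O\Big(\min\Big\{\log n,\ \frac{\log k}{\log\log k}\Big\}\Big).
\]
\end{theorem}

Only the rounding changes. We first allow the chosen sets to overlap a bounded number of times, and then remove the overlaps. This two-step approach comes from work on maximin shares~\citep{SS24,Feige25}, as does the repeated rounding in the first half of the proof. We use two results of Feige, both for monotone subadditive functions $u_i$ with $u_i(\emptyset)=0$.

\begin{lemma}[\citet{Feige09}]\label{lem:welfare}
Let $T_i$ be random sets with $\sum_i\Pr[g\in T_i]\le1$ for every good $g$. Then there are pairwise disjoint sets $S_i$ with $\sum_i u_i(S_i)\ge\frac12\sum_i\mathbb{E}[u_i(T_i)]$.
\end{lemma}

\begin{lemma}[{\citet[Theorem~1]{Feige25}}]\label{lem:multi}
Let $\Delta\ge2$ be a power of $2$, and suppose that every good lies in at most $\Delta$ of the sets $C_1,\dots,C_n$. Then there are pairwise disjoint sets $B_i\subseteq C_i$ such that, for every $i$,
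\[
u_i(B_i)\ge\frac{u_i(C_i)}{\Delta}-\frac{\Delta-1}{\Delta}\max_{g\in C_i}u_i(g).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:subadditive}]
It suffices to find plans $(T_i,\tau_i)$ in the supports of the $\mu_i$ and sets $C_i\subseteq T_i$ with $v_i(C_i)\ge V_i/4$, such that each good lies in at most $\Delta$ of the sets $C_i$, for $\Delta$ of the claimed order. Indeed, we may round $\Delta$ up to a power of $2$ that is at least $2$. Every good of $M'$ is worth at most $h_i$ to agent $i$, so Lemma~\ref{lem:multi} gives disjoint sets $B_i\subseteq T_i$ with $v_i(B_i)\ge V_i/(4\Delta)-h_i$. Proposition~\ref{prop:schedule} then applies with $\gamma=8\Delta$.

\medskip\noindent\emph{The bound in terms of $n$:}
An agent with $V_i=0$ takes any plan in her support and $C_i=\emptyset$. For every other agent, let
\[
u_i(S)=\min\Big\{1,\ \max_{(T,\tau)}\frac{v_i(S\cap T)}{V_i}\Big\},
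\]
where the maximum ranges over the support of $\mu_i$. This function is monotone and subadditive, and it equals $1$ on every set in that support. Let $I$ be the set of agents whose $C_i$ is not yet chosen. By property (a) and Lemma~\ref{lem:welfare}, there are disjoint sets $S_i$ with $\sum_{i\in I}u_i(S_i)\ge|I|/2$. Since $u_i\le1$, at least $|I|/3$ of these agents have $u_i(S_i)\ge1/4$. Each of them takes a plan $(T_i,\tau_i)$ attaining the maximum in $u_i(S_i)$, and sets $C_i=S_i\cap T_i$. After at most $1+\log_{3/2}n$ repetitions, no agent is left. The sets chosen in one repetition are disjoint, so we may take $\Delta=O(\log n)$.

\medskip\noindent\emph{The bound in terms of $k$:}
Let $\Delta$ be the least positive integer with $4^\Delta\Delta!\ge2k$, so that $\Delta=O(\log k/\log\log k)$. Draw the plans independently, and let $y_j(g)=\Pr[g\in T_j]$. For $I\subseteq N$, let $E_I$ be the event that no good lies in more than $\Delta$ of the sets $T_j$ with $j\in I$. We show by induction on $|I|$ that $\Pr[E_{I\cup\{i\}}]\ge\Pr[E_I]/2$ for all $i\notin I$.

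Suppose that $E_I$ holds and $E_{I\cup\{i\}}$ fails. Then there are a good $g\in T_i$ and a set $J\subseteq I$ of $\Delta$ agents whose sets all contain $g$. Moreover, $E_{I\setminus J}$ holds, and this event is independent of the plans of $J\cup\{i\}$. Thus
\begin{align*}
\Pr[E_I]-\Pr[E_{I\cup\{i\}}]
&\le\sum_{g\in M'}y_i(g)\sum_{J\subseteq I,\ |J|=\Delta}\Pr[E_{I\setminus J}]\prod_{j\in J}y_j(g)\\
&\le k\cdot 2^\Delta\Pr[E_I]\cdot\frac{8^{-\Delta}}{\Delta!}\ \le\ \frac{\Pr[E_I]}2.
\end{align*}
The second inequality uses $|T_i|\le L\le k$, the induction hypothesis, and property (a). Hence $\Pr[E_N]>0$. We fix plans for which $E_N$ holds and take $C_i=T_i$.
\end{proof}

\section{Common rankings lose at most a factor of \texorpdfstring{$3$}{3}}\label{sec:common}

Agents with different rankings can punish a deviation in ways that a common ranking cannot. One might hope to use such threats to improve Theorem~\ref{thm:subadditive}. We show that they can only affect the constant.

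\begin{theorem}\label{thm:common}
Let the valuations be subadditive. Consider a $\beta$-PNE of a fixed recursively balanced picking sequence, and let $\sigma$ be the order in which it allocates the goods. Then the profile in which everyone reports $\sigma$ is a $\beta/3$-PNE with the same outcome.
\end{theorem}

The point is that a deviation can make the other agents advance through $\sigma$ at most twice as fast. The potential in the next proof is an unweighted version of the one in~\citep[Proposition~3]{AABFLR26}.

\begin{lemma}\label{lem:speed}
Let $\sigma$ be the order in which some profile allocates the goods, and let agent $i$ change her report. Suppose that, in the new execution, an agent $j\ne i$ takes a good $z$ in round $r$, after $p$ turns of agent $i$. Then $z$ lies in the first $r+p$ rounds of $\sigma$.
\end{lemma}
\begin{proof}
Run the two executions in parallel. Let $R$ and $S$ be the sets of available goods in the original and the new one, respectively. A turn of agent $i$ increases $|R\setminus S|$ by at most one. Now consider a turn of another agent, who takes $u$ in the original execution and $u'$ in the new one. A good enters $R\setminus S$ only if $u'\in R$ and $u'\ne u$. In that case she ranks $u$ above $u'$, so $u\notin S$, and $u$ leaves $R\setminus S$. Hence $|R\setminus S|\le p$ just before agent $j$ takes $z$.

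Suppose that $z$ lies after round $r+p$ of $\sigma$. Then agent $j$ has $p+1$ original picks in rounds $r,\dots,r+p$. All of them are still in $R$, and she ranks all of them above $z$. Since she takes $z$, none of them is in $S$. This contradicts $|R\setminus S|\le p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:common}]
Both profiles allocate the goods in the order $\sigma$, so they have the same outcome $(A_1,\dots,A_n)$. Let $D=\{g_1,\dots,g_q\}$ be reachable for agent $i$, listed in the order of $\sigma$. We claim that she can secure each of the sets
\[
\{g_1\},\qquad\{g_2,g_4,\dots\},\qquad\{g_3,g_5,\dots\}
\]
against the original reports, by ranking it first in the displayed order.

The good $g_1$ is available at her first turn, because the executions agree until then. In each of the other two sets, the $r$th good lies in round $2r$ of $\sigma$ or later. By Lemma~\ref{lem:speed}, everything that the other agents take before her $r$th turn lies in the first $2r-1$ rounds of $\sigma$. So, by induction on $r$, she receives the $r$th good at her $r$th turn.

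Each of the three sets is therefore worth at most $v_i(A_i)/\beta$ to her, and $v_i(D)\le 3v_i(A_i)/\beta$. Lemma~\ref{lem:reachable} completes the proof.
\end{proof}

\section{Discussion and open problems}\label{sec:discussion}

Let $\beta_{\mathrm{XOS}}$ be the supremum of the factors $\beta$ for which Round-Robin has a $\beta$-PNE in every XOS instance. We have shown that
\[
\frac1{28}\le\beta_{\mathrm{XOS}}\le\frac12.
\]
We have not tried to optimize the lower bound, and the exact value remains open.

For subadditive valuations, we do not know whether a constant factor is possible. Theorem~\ref{thm:common} reduces this question, up to a factor of $3$, to finding a single suitable ordering of the goods. An improvement may require choosing the deadlines and the rounding together.

Finally, our proofs establish existence only. Scarf's lemma is applied to a matrix with exponentially many columns, whereas the bluff profile is easy to compute. It would be interesting to find a constant-factor equilibrium for XOS valuations in polynomial time, for instance with demand queries.

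\end{document}
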